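\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tS}{\widetilde S}

\begin{document}

\title[Combinatorial Truncation]{A Short Proof of Convergence and Polynomiality for Combinatorial Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asgari and Kaveh attached a truncated function to a simplicial fan, a family of functions
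indexed by its cones, and a polytope normal to the fan. In analogy with Arthur's trace formula,
their main theorems say that its integral converges and is a polynomial in the polytope.
We give short, self-contained proofs of both. Convergence follows from expanding one product and
applying the Cauchy--Schwarz inequality. The argument gives a pointwise bound and does not need
the fan to be acute. Polynomiality follows from differentiating in a support number, and holds
whenever the integrals converge. We also show by examples that some accompanying statements need
correction. In particular, the lattice sum is in general only a quasi-polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Arthur's non-invariant trace formula starts from a divergent integral, which is repaired by
replacing the kernel with an alternating sum indexed by parabolic subgroups. The new integral
converges, and it is a polynomial in the truncation parameter \cite{Ar78,Ar81}.
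Asgari and Kaveh \cite{AK} found a model for these two theorems in convex geometry, in which a fan
replaces the parabolic subgroups and a polytope replaces the parameter. Their argument for
convergence uses a double partition of tangent cones. Their argument for polynomiality uses
virtual polytopes, the Lawrence--Varchenko decomposition, and inversion in an incidence algebra.
In this note we prove both theorems without these tools.

\subsection*{Main results}
Let $\Sigma$ be a complete simplicial fan in a Euclidean space $V$ of dimension $n$, and let
$\cP(\Sigma)$ be the set of polytopes with normal fan $\Sigma$. For each $\sigma\in\Sigma$ let
$K_\sigma\colon V\to\C$ be continuous and invariant under translation by $\Span(\sigma)$.
For $\Delta\in\cP(\Sigma)$ put
\[
k_\Delta=\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}K_\sigma\,\mathbf 1_{T^-_{\Delta,\sigma}},
\qquad J_\Sigma(\Delta)=\int_V k_\Delta(x)\,dx,
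\]
where $T^-_{\Delta,\sigma}$ is the outward tangent cone at the face corresponding to $\sigma$.
For a face $\tau$ of $\sigma$ put
\[
K_{\sigma,\tau}=\sum_{\tau\preceq\eta\preceq\sigma}(-1)^{\dim\eta}K_\eta .
\]

\begin{theorem*}[Convergence]
Suppose that $K_{\sigma,0}$ is rapidly decreasing on $\sigma$ for every $\sigma\in\Sigma$.
Then $k_\Delta$ is rapidly decreasing on $V$ for every $\Delta\in\cP(\Sigma)$. In particular,
$J_\Sigma(\Delta)$ converges absolutely.
\end{theorem*}

\begin{theorem*}[Polynomiality]
If $J_\Sigma(\Delta)$ converges absolutely for all $\Delta\in\cP(\Sigma)$, then it is a polynomial
of degree at most $n$ in the support numbers of $\Delta$.
\end{theorem*}

These contain the Convergence and Polynomiality Theorems in the introduction of \cite{AK}.
There the fan is assumed acute, and every $K_{\sigma,\tau}$ is assumed to decrease rapidly on all
shifted neighborhoods of a certain cone $S^\tau_\sigma$. We use only $\tau=0$ and no shifts.
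Our proof keeps track of the rate of decay, so it also gives the finite order versions
\cite[Theorems 3.20 and 4.1]{AK}; see Theorem~\ref{th-conv} and Corollary~\ref{cor-AK}.

For convergence, we write $k_\Delta$ as a sum of the functions $K_{C,\tau}$, with $C$ a maximal
cone and with coefficients $0,\pm1$. Where a coefficient is nonzero, the point $x$ is congruent
modulo $\Span(\tau)$ to a point $y$ of the face of $C$ opposite to $\tau$, and $|x|\le|y|+O(1)$.
Decay on that face therefore gives decay at $x$. For polynomiality, we observe that the derivative
of $J_\Sigma$ in a support number is an integral of the same kind in dimension $n-1$.

\subsection*{The simplest example}
Take $V=\R$ and $\Delta=[\alpha,\beta]$, so that the two rays carry constants $K_+$ and $K_-$.
Write $[P]$ for $1$ or $0$ according as the statement $P$ is true or false. For $x\ne0$ our formula is
\begin{align*}
k_\Delta(x)={}&[x>0]\,(K_0(x)-K_+)+\bigl([x>0]-[x>\beta]\bigr)K_+\\
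&+[x<0]\,(K_0(x)-K_-)+\bigl([x<0]-[x<\alpha]\bigr)K_-.
\end{align*}
In each line the first term decays by hypothesis and the second has bounded support.
The derivatives of $J_\Sigma$ in $\beta$ and $\alpha$ are $K_+$ and $-K_-$.

\subsection*{Discrete versions of the results}
Because our bound is pointwise, it also proves that the sum of $k_\Delta$ over a lattice converges
absolutely \cite[Theorem 3.23]{AK}. For a rational fan we show that this sum is a quasi-polynomial
in $\Delta$ (Theorem~\ref{th-quasi}). The stronger assertion that it is a polynomial
\cite[Theorem 4.2]{AK} is false (Example~\ref{ex-parity}).

\subsection*{Relation with earlier work}
Two further points in \cite{AK} need care. First, $S^\tau_\sigma$ is defined by a nearest face
condition \cite[Definition 3.10]{AK} and then described by inequalities \cite[(3.13)]{AK}, but the
two sets can differ. The results for rapidly decreasing functions hold with either set. The finite
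order results hold as stated with the set in the definition. With the other set they hold for a
class of fans that includes all Weyl fans, but fail for some acute fans. Second, the partition
\cite[Lemma 3.15]{AK} and the intermediate criterion \cite[Theorem 3.18]{AK} fail for some acute
fans. Both points are settled in Section~\ref{sec-strict}, which the main proofs do not use.

The coefficients in our formula are relatives of Arthur's function $\Gamma$ \cite[\S2]{Ar81},
which is, up to sign, the case $\tau=C$. Its support is compact; see also \cite[\S1.8]{LW}.
For $\tau=C$ the inner product inequality in Lemma~\ref{lem-support} is known, and Zheng and Zydor
proved it for arbitrary cones \cite[Lemma 2.5]{ZZ}. The functions $K_{\sigma,\tau}$ come from
\cite{Ar78,AK}, and quotient fans already occur in the polynomiality argument of \cite{AK}.
Our induction imitates the classical fact that the derivative of the volume of a simple polytope in
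a support number is the volume of the facet; see for instance \cite{Ti}. Quasi-polynomiality of
lattice sums of $\Gamma$ is known from work of Chaudouard \cite{Ch}; see \cite[Lemma 8.2]{Yu}.
None of these results is assumed below.

\section{Preliminaries}

\subsection{Cones and fans}
Choose a nonzero vector $w_i$, $i\in I$, on each ray of $\Sigma$. We use the same letter for a cone
and for the subset of $I$ that indexes its rays. Thus $|\sigma|=\dim\sigma$, and for
$\tau\subseteq\sigma$ the cone $\sigma\setminus\tau$ is the face of $\sigma$ opposite to $\tau$.
The letter $C$ always denotes a maximal cone. It gives coordinates
\[
x=\sum_{i\in C}t_i^C(x)\,w_i
\]
on $V$. A \emph{wall} is a hyperplane on which one of these coordinates vanishes.
The following lemma is the standard fact that a quotient of a complete fan is complete.

\begin{lemma}\label{lem-complete}
If $x$ lies on no wall and $\sigma\in\Sigma$, then exactly one $C\supseteq\sigma$ satisfies
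$t_i^C(x)>0$ for all $i\in C\setminus\sigma$.
\end{lemma}

\begin{proof}
Take $z$ in the relative interior of $\sigma$. For small $\delta>0$ the point $z+\delta x$ lies on
no wall, hence in exactly one maximal cone. That cone contains $z$, and therefore $\sigma$.
For any $C\supseteq\sigma$, the coordinates of $z+\delta x$ indexed by $\sigma$ are positive, and
the others are $\delta\,t_i^C(x)$.
\end{proof}

\subsection{Polytopes and truncation}
A polytope in $\cP(\Sigma)$ has the form $\Delta=\{x:\ip{x}{w_i}\le a_i,\ i\in I\}$. The $a_i$ are
its support numbers, and they identify $\cP(\Sigma)$ with an open convex subset of $\R^I$.
The cone $T^-_{\Delta,\sigma}$ is given by $\ip{x}{w_i}>a_i$ for $i\in\sigma$. Hence $k_\Delta$ equals
\begin{equation}\label{eq-k}
k_a(x)=\sum_{\sigma\in\Sigma}(-1)^{|\sigma|}K_\sigma(x)\prod_{i\in\sigma}[\ip{x}{w_i}>a_i].
\end{equation}
This formula makes sense for all $a\in\R^I$, and we work in that generality.

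The function $K_{\sigma,\tau}$ is invariant along $\Span(\tau)$, since each of its terms is.
For disjoint $\tau,\rho\subseteq\sigma$, inclusion--exclusion gives
\begin{equation}\label{eq-ie}
K_{\sigma,\tau\cup\rho}=\sum_{A\subseteq\rho}(-1)^{|A|}K_{\sigma\setminus A,\tau}.
\end{equation}
Indeed, for $\tau\subseteq\eta\subseteq\sigma$ the coefficient of $(-1)^{|\eta|}K_\eta$ on the right
is $\sum_{A\subseteq\rho\setminus\eta}(-1)^{|A|}=[\rho\subseteq\eta]$.

We say that $f$ has \emph{decay $N$} on a set if $|f(x)|\le c\,(1+|x|)^{-N}$ there for some
constant $c$. It is \emph{rapidly decreasing} if it has decay $N$ for every $N$.

\section{Convergence}

Fix $a\in\R^I$ and $x\in V$. Choose $\tilde x$ on no wall and so close to $x$ that every nonzero
coordinate $t_i^C(x)$ has the same sign as $t_i^C(\tilde x)$. Put
\[
u_i=[\ip{x}{w_i}>a_i],\qquad p_i^C=[t_i^C(\tilde x)>0].
\]
Thus $t_i^C(x)\ge0$ if $p_i^C=1$, and $t_i^C(x)\le0$ if $p_i^C=0$. For $\tau\subseteq C$ define
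\[
\theta_{C,\tau}=\prod_{i\in C\setminus\tau}p_i^C\ \prod_{j\in\tau}(u_j-p_j^C)\ \in\{0,\pm1\}.
\]

\begin{lemma}\label{lem-identity}
We have $\displaystyle k_a(x)=\sum_C\sum_{\tau\subseteq C}\theta_{C,\tau}\,K_{C,\tau}(x)$.
\end{lemma}

\begin{proof}
For $\sigma\in\Sigma$, apply Lemma~\ref{lem-complete} to $\tilde x$ and expand the product:
\[
\prod_{j\in\sigma}u_j
=\sum_{C\supseteq\sigma}\ \prod_{i\in C\setminus\sigma}p_i^C\ \prod_{j\in\sigma}\bigl(p_j^C+(u_j-p_j^C)\bigr)
=\sum_{C\supseteq\sigma}\ \sum_{\tau\subseteq\sigma}\theta_{C,\tau}.
\]
Multiply by $(-1)^{|\sigma|}K_\sigma(x)$ and sum over $\sigma$.
\end{proof}

Now fix $\tau\subseteq C$. Write $t_i=t_i^C(x)$ and
\[
x=y+z,\qquad y=\sum_{i\in C\setminus\tau}t_iw_i,\qquad z=\sum_{j\in\tau}t_jw_j.
\]
Let $v$ be the solution of $\ip{v}{w_i}=a_i$, $i\in C$. It does not depend on $x$.

\begin{lemma}\label{lem-support}
If $\theta_{C,\tau}\neq0$, then $y$ lies in the face $C\setminus\tau$, we have
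$t_j\ip{x-v}{w_j}\le0$ for all $j\in\tau$, and $|x|\le|y|+2|v|$.
\end{lemma}

\begin{proof}
For $i\in C\setminus\tau$ we have $p_i^C=1$, so $t_i\ge0$. For $j\in\tau$ we have $u_j\ne p_j^C$, so
either $\ip{x-v}{w_j}>0\ge t_j$ or $\ip{x-v}{w_j}\le0\le t_j$. This proves the first two assertions.
Summing over $j\in\tau$ gives $\ip{x-v}{z}\le0$. Hence
\[
|x-v|^2=\ip{x-v}{y-v}+\ip{x-v}{z}\le|x-v|\,|y-v|,
\]
and so $|x|\le|y-v|+|v|\le|y|+2|v|$.
\end{proof}

\begin{theorem}[Convergence]\label{th-conv}
Let $N\ge0$, and assume one of the following:
\begin{itemize}
\item[(a)] $K_{\sigma,0}$ has decay $N$ on $\sigma$, for all $\sigma\in\Sigma$;
\item[(b)] $K_{C,\tau}$ has decay $N$ on the face $C\setminus\tau$, for all $\tau\subseteq C$.
\end{itemize}
Then $k_a$ has decay $N$ on $V$ for every $a\in\R^I$. If $N>n$, its integral over $V$ and its sum
over any coset of a lattice converge absolutely.
\end{theorem}

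\begin{proof}
By \eqref{eq-ie}, $K_{C,\tau}=\sum_{A\subseteq\tau}(-1)^{|A|}K_{C\setminus A,0}$. Each cone
$C\setminus A$ contains $C\setminus\tau$, so (a) implies (b). Assume (b). If $\theta_{C,\tau}\ne0$,
then invariance along $\Span(\tau)$ and Lemma~\ref{lem-support} give
\[
|K_{C,\tau}(x)|=|K_{C,\tau}(y)|\le c\,(1+|y|)^{-N}\le c\,(1+2|v|)^N(1+|x|)^{-N}.
\]
Now apply Lemma~\ref{lem-identity}.
\end{proof}

To compare this with \cite{AK}, recall that $\Sigma$ is \emph{acute} if $\ip{w_i}{w_j}\ge0$ whenever
$i,j$ lie in a common cone. By \cite[Definition 3.10 and \S2.4]{AK}, $S^\tau_\sigma$ consists of the
$x\in\Span(\sigma)$ such that $\ip{x}{w_i}\ge0$ for all $i\in\sigma$ and the point of $\sigma$
nearest to $x$ lies in the relative interior of $\sigma\setminus\tau$. The growth hypothesis of
\cite[Theorems 3.20, 3.23 and 4.1]{AK} is:
\begin{itemize}
\item[(G)] For some $\epsilon>0$, whenever $S^\tau_\sigma\neq\emptyset$, the function
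$K_{\sigma,\tau}$ has decay $|\sigma|+\epsilon$ on $B+S^\tau_\sigma$ for a small ball $B$ around
any given point of $V$.
\end{itemize}

\begin{corollary}\label{cor-AK}
If $\Sigma$ is acute and \textup{(G)} holds, then every $k_a$ has decay $n+\epsilon$ on $V$. Thus its
integral and its lattice sums converge absolutely.
\end{corollary}

\begin{proof}
A point in the relative interior of $C\setminus\tau$ is its own nearest point in $C$, so by
acuteness it lies in $S^\tau_C$. Hence the whole face lies in $B+S^\tau_C$ for any ball $B$ around
$0$, and (b) holds with $N=n+\epsilon$.
\end{proof}

\begin{remark}
Theorem~\ref{th-conv} does not assume acuteness. This does not conflict with the divergent integral
in \cite[Example 3.21]{AK}. There $K_0-K_x$ tends to $-1$ along the ray $\sigma_x$, so the growth
hypothesis fails.
\end{remark}

\section{Polynomiality}

Completeness of the fan plays no part in this section, and dropping it helps the induction.
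A \emph{system} in $V$ consists of finitely many vectors $w_i$, $i\in I$, a collection $\Sigma$ of
subsets of $I$ each indexing linearly independent vectors, and for each $\sigma\in\Sigma$ a
continuous function $K_\sigma$ invariant along the $w_i$ with $i\in\sigma$. We define $k_a$ by
\eqref{eq-k}.

\begin{theorem}[Polynomiality]\label{th-poly}
Consider a system in $V$ and an open convex set $U\subseteq\R^I$. If $k_a$ is integrable for almost
all $a\in U$, then it is integrable for all $a\in U$, and $J(a)=\int_Vk_a(x)\,dx$ is a polynomial of
degree at most $n$ on $U$.
\end{theorem}

Taking $U=\cP(\Sigma)$ gives the Polynomiality Theorem of the introduction. Together with
Corollary~\ref{cor-AK}, it gives \cite[Theorem 4.1]{AK}. For lattice sums we have the following.

\begin{theorem}\label{th-quasi}
Let $M\subset V$ be a full rank lattice on which the inner product is rational. Consider a system
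with all $w_i\in M_\Q$ and a coset $X\subset M_\Q$ of $M$. Suppose that $S(a)=\sum_{x\in X}k_a(x)$
converges absolutely for all $a\in\Q^I$. Then there is an integer $q\ge1$, depending only on $M$
and the $w_i$, such that $S$ is a polynomial of degree at most $n$ on each coset of $q\Z^I$ in $\Q^I$.
\end{theorem}

The passage to cosets cannot be avoided, even for lattice polytopes.

\begin{example}\label{ex-parity}
Let $M=\Z^2$, and let $\Sigma$ be the complete fan with rays $\pm(1,1)$ and $\pm(1,-1)$. It is acute.
Put $f(x)=\max(0,1-|x_1-x_2|)$. Let $K_\sigma=f$ for the zero cone and the rays $\pm(1,1)$, and
$K_\sigma=0$ otherwise. If $\sigma\setminus\tau$ contains one of $\pm(1,1)$, the terms of
$K_{\sigma,\tau}$ cancel in pairs. If not, then $S^\tau_\sigma$ lies on the line $\R(1,-1)$, and
$K_{\sigma,\tau}\in\{0,\pm f\}$ has bounded support in any bounded neighborhood of that line.
So (G) holds, with rapid decrease.

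For an integer $t\ge1$, the polygon $\Delta_t=\{|x_1|+|x_2|\le t\}=t\Delta_1$ belongs to
$\cP(\Sigma)$ and has vertices in $M$. We have $k_{\Delta_t}(x)=f(x)\,[\,|x_1+x_2|\le t\,]$, and so
\[
\sum_{m\in M}k_{\Delta_t}(m)=2\lfloor t/2\rfloor+1.
\]
This is not a polynomial in $t$.
\end{example}

\subsection{Passing to a facet}
Fix $r\in I$ with $w_r\ne0$, and let $x\mapsto x'$ be the orthogonal projection onto
$V'=w_r^\perp$. Write $w_i=w_i'+c_iw_r$. We obtain a system in $V'$ by taking the vectors $w_i'$ for
$i\ne r$, the sets $\sigma\setminus\{r\}$ for $r\in\sigma\in\Sigma$, and the functions
$K_\sigma|_{V'}$. Denote its truncated functions by $k'$. Define a linear surjection
\[
\pi\colon\R^I\to\R^{I\setminus\{r\}},\qquad \pi(a)_i=a_i-c_ia_r,
\]
and let $e_r\in\R^I$ be the standard basis vector.

\begin{lemma}\label{lem-slab}
Let $h>0$, $x\in V$ and $s=\ip{x}{w_r}-a_r$. Then
\[
k_{a+he_r}(x)-k_a(x)=[0<s\le h]\;k'_{\pi(a+se_r)}(x').
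\]
\end{lemma}

\begin{proof}
Only the terms of \eqref{eq-k} with $r\in\sigma$ change, and in them the factor indexed by $r$
changes by $-[0<s\le h]$. For these terms $K_\sigma(x)=K_\sigma(x')$, and for $i\ne r$ we have
$\ip{x}{w_i}-a_i=\ip{x'}{w_i'}-\pi(a+se_r)_i$.
\end{proof}

\subsection{Proof of polynomiality}

\begin{proof}[Proof of Theorem~\ref{th-poly}]
Given $a\in U$, take a small cube centered at $a$ and translate it generically. This gives a box in
$U$ that contains $a$ and has $k_b$ integrable at each of its vertices $b$. For any $x$, move $a_i$ to
the lower end of its interval if $\ip{x}{w_i}>a_i$, and to the upper end otherwise. This leads to a
vertex $b$ with $k_b(x)=k_a(x)$. Hence $|k_a|\le\sum_b|k_b|$, and $k_a$ is integrable.

We prove the second assertion by induction on $n$. If $w_r=0$, then $r$ belongs to no $\sigma$, so
$J$ does not depend on $a_r$. This settles $n=0$. Let $w_r\ne0$ and $a,a+he_r\in U$. By
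Lemma~\ref{lem-slab} and Fubini's theorem, $k'_{\pi(a+se_r)}$ is integrable for almost all
$s\in[0,h]$, and its integral $J'(\pi(a+se_r))$ satisfies
\[
J(a+he_r)-J(a)=\frac1{|w_r|}\int_0^hJ'\bigl(\pi(a+se_r)\bigr)\,ds.
\]
The set of $a\in U$ for which $k'_{\pi(a)}$ is not integrable is Borel, and we have just seen that it
meets each line parallel to $e_r$ in a null set. So it is null. As $\pi$ is a linear surjection,
$k'_{a'}$ is integrable for almost all $a'$ in the open convex set $\pi(U)$. By induction, $J'$ is a
polynomial of degree less than $n$ on $\pi(U)$. Therefore
\[
\frac{\partial J}{\partial a_r}=\frac{J'\circ\pi}{|w_r|}.
\]
Every partial derivative of $J$ is thus a polynomial of degree less than $n$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-quasi}]
We use the same induction, and again ignore the $r$ with $w_r=0$. Choose a positive multiple $m\in M$
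of $w_r$ such that $h=\ip{m}{w_r}$ is an integer. The points of $X$ with $0<\ip{x}{w_r}-a_r\le h$ form
finitely many cosets $x_\nu+M'$ of the full rank lattice $M'=M\cap V'$ of $V'$. Put
$s_\nu=\ip{x_\nu}{w_r}-a_r$. Lemma~\ref{lem-slab} gives
\[
S(a+he_r)-S(a)=\sum_\nu S'_\nu\bigl(\pi(a+s_\nu e_r)\bigr),
\]
where $S'_\nu$ is the sum of $k'$ over $x_\nu'+M'$. Each $S_\nu'$ converges absolutely at all rational
points, since the $a_i$ with $i\neq r$ are arbitrary. Let $q'$ be the period given by induction.

Adding $h$ to $a_r$ replaces $x_\nu$ by $x_\nu+m$, and changes neither $x_\nu'$ nor $s_\nu$. Suppose
that $h\mid q$ and $\pi(q\Z^I)\subseteq q'\Z^{I\setminus\{r\}}$. Then the difference above is a
polynomial of degree less than $n$ on each coset of $q\Z^I$. So is $S(a+qe_r)-S(a)$, which is a sum of
$q/h$ such differences. Choose $q$ that works for all $r$. Then all $(n+1)$-fold differences of $S$
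with steps among the $qe_r$ vanish, and Newton's interpolation formula finishes the proof.
\end{proof}

\section{Strict inequalities and right angles}\label{sec-strict}

Let $\Sigma$ be an acute fan. In \cite[(3.13)]{AK} the set $S^\tau_\sigma$ is identified with
\[
\tS^\tau_\sigma=\Bigl\{x=\sum_{i\in\sigma}t_iw_i:\ t_i>0\ (i\in\sigma\setminus\tau),\ \
t_j\le0\ (j\in\tau),\ \ \ip{x}{w_i}>0\ (i\in\sigma)\Bigr\}.
\]
Computing $\ip{x}{w_j}$ for $j\in\tau$ shows the following.
\begin{itemize}
\item[($*$)] If some ray of $\tau$ is orthogonal to $\sigma\setminus\tau$, then $\tS^\tau_\sigma$ is
empty. Otherwise it contains the relative interior of $\sigma\setminus\tau$.
\end{itemize}
So the two sets already differ for a quadrant and one of its edges. Let $(\widetilde{\mathrm G})$ be
condition (G) with $\tS$ in place of $S$. Both $S^0_\sigma$ and $\tS^0_\sigma$ are the relative interior
of $\sigma$. Hence for rapidly decreasing functions Theorem~\ref{th-conv}(a) applies with either
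set. For decay of finite order we have the following result.

\begin{proposition}\label{prop-strict}
Suppose that, among the rays of each cone of $\Sigma$, the relation $\ip{w_i}{w_j}>0$ is transitive.
Under $(\widetilde{\mathrm G})$, the integral and the lattice sums of $k_a$ converge absolutely for all
$a$. Consequently $J_\Sigma$ is a polynomial.
\end{proposition}

Transitivity holds if all quotients of $\Sigma$ by rays are acute, because then
$\ip{w_i}{w_k}\,|w_j|^2\ge\ip{w_i}{w_j}\ip{w_j}{w_k}$ within each cone. This covers Weyl fans and all
acute fans in the plane.

\begin{proof}
Fix $\tau\subseteq C$. Let $\tau_0$ consist of the rays of $\tau$ orthogonal to $C\setminus\tau$, and put
$\tau_1=\tau\setminus\tau_0$ and $d=n-|\tau_0|$. By transitivity, $\tau_0$ is orthogonal to
$L=\Span(C\setminus\tau_0)$. If $\theta_{C,\tau}\ne0$, then $z_0=\sum_{j\in\tau_0}t_jw_j$ satisfies
$|z_0|^2=\ip{x}{z_0}\le\ip{v}{z_0}$ by Lemma~\ref{lem-support}. So $x$ is within distance $|v|$ of $L$.

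By \eqref{eq-ie}, $K_{C,\tau}=\sum_{A\subseteq\tau_0}(-1)^{|A|}K_{C\setminus A,\tau_1}$. Here
$|C\setminus A|\ge d$, and by ($*$) the closure of $\tS^{\tau_1}_{C\setminus A}$ contains $C\setminus\tau$.
Hence $K_{C,\tau}$ has decay $d+\epsilon$ on $C\setminus\tau$. As in the proof of Theorem~\ref{th-conv},
the term $\theta_{C,\tau}K_{C,\tau}(x)$ has decay $d+\epsilon$ on $V$. It vanishes outside a bounded
neighborhood of the $d$-dimensional space $L$, so it is bounded by an integrable function and is
absolutely summable over any lattice. Apply Lemma~\ref{lem-identity} and Theorem~\ref{th-poly}.
\end{proof}

Without transitivity, $(\widetilde{\mathrm G})$ does not imply convergence.

\begin{example}\label{ex-cube}
Let $\Delta=\{x\in[-1,1]^3:x_1+x_2+x_3\le2\}$. Its normal fan $\Sigma$ is acute. It is the fan of
octants with the positive octant subdivided at $w=(1,1,1)$, and we take $\pm e_1,\pm e_2,\pm e_3,w$ as
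generators. Let $\ell_i$ be the function that is linear on each cone, equals $1$ at the generator $w_i$,
and vanishes at the other generators. These functions are Lipschitz. If $\ell_i(x)>0$, then adding a
positive multiple of $w_i$ to $x$ changes no $\ell_j$ with $j\neq i$. The function belonging to $e_1$ is
\[
\ell(x)=\max\bigl(0,\ x_1-\max(0,\min(x_2,x_3))\bigr).
\]
Define
\[
K_\sigma(x)=\lim_{s\to\infty}\Bigl(1+\ell\Bigl(x+s\sum_{i\in\sigma}w_i\Bigr)\Bigr)^{-3}.
\]
If $e_1\in\sigma$, then $K_\sigma=0$. Otherwise the expression is eventually constant in $s$, and
$K_\sigma=(1+\lambda_\sigma)^{-3}$ with $\lambda_\sigma\geq0$ Lipschitz and invariant along $\Span(\sigma)$.

We check $(\widetilde{\mathrm G})$ with $\epsilon=1$. Suppose $\tS^\tau_\sigma\ne\emptyset$. Its points have
the form $y+z$ with $y\in\sigma\setminus\tau$, $z\in\Span(\tau)$ and $\ip{y+z}{z}\le0$, so that
$|y+z|\le|y|$. It is therefore enough to show that $K_{\sigma,\tau}(b+y)=O(|y|^{-|\sigma|-1})$ for bounded
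$b$ and large $y\in\sigma\setminus\tau$.

Suppose first that the coordinate of $y$ along some $w_i\ne e_1$ exceeds a suitable constant, which
depends only on the bound for $b$. Then $\ell_i>0$ on $b+y+\sigma$. So
$K_{\eta\cup\{i\}}(b+y)=K_\eta(b+y)$ for all $\eta\subseteq\sigma\setminus\{i\}$, and the terms of
$K_{\sigma,\tau}(b+y)$ cancel in pairs.

Otherwise $e_1\in\sigma\setminus\tau$ and $b+y=te_1+O(1)$ with $t$ large. For faces $\eta$ of $\sigma$ not
containing $e_1$ we have $\lambda_\eta(te_1)=t$, so $K_\eta(b+y)=t^{-3}+O(t^{-4})$. If
$\sigma\setminus\tau$ has a second ray, the main terms cancel and $O(t^{-4})$ remains, which is enough.
If $\sigma\setminus\tau=\{e_1\}$, then ($*$) forces $\tau\subseteq\{w\}$. So $|\sigma|\le2$, and
$O(t^{-3})$ is enough.

Now consider the region
\[
\Omega=\{x:\ x_3<x_2<-1,\ \ x_1+x_2+x_3>2\},
\]
which is a translate of a nonempty open cone. On $\Omega$ the violated inequalities of $\Delta$ are
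those of $e_1,-e_2,-e_3$ and $w$. The four faces of the cone $\{-e_2,-e_3\}$ all have
$\lambda_\sigma(x)=x_1$, so their contributions to $k_\Delta$ cancel. The only other nonzero contribution
comes from the ray $w$. Thus $k_\Delta(x)=-(1+x_1-x_3)^{-3}$ on $\Omega$, and this is not integrable.
\end{example}

\begin{remark}
The same polytope refutes \cite[Lemma 3.15]{AK}, with either $S$ or $\tS$. Let $Q_\sigma$ be the face of
$\Delta$ corresponding to $\sigma$. That lemma asserts that the sets
$R^\tau_\sigma=Q_\sigma+S^\tau_\sigma$ with $\tau\subseteq\{w\}\subseteq\sigma$ partition
$T^-_{\Delta,w}$, which contains $\Omega$. If $\sigma$ is maximal, it contains $e_2$ or $e_3$. Then
$x_2\ge1$ or $x_3\ge1$ on $R^\tau_\sigma$, so this set misses $\Omega$. The remaining sets lie in bounded
neighborhoods of planes. Hence an unbounded open part of $\Omega$ is not covered.

The criterion \cite[Theorem 3.18]{AK} does not assume invariance, and says that $k_\Delta$ is integrable
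if each $K_{\sigma,\tau}$ is integrable on $R^\tau_\sigma$. It fails when $K_w$ is a nonintegrable
continuous function supported in the uncovered part and all other $K_\sigma$ vanish.
Lemma~\ref{lem-identity}, which does not use invariance either, gives a substitute that is valid for
every complete simplicial fan. It suffices that each $K_{C,\tau}$ be integrable on the set of points,
off the walls, where $\theta_{C,\tau}\ne0$.
\end{remark}

\end{document}
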